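\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\FS}{\mathrm{FS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cE}{\mathcal{E}^1}
\newcommand{\cB}{\mathcal{B}_k}
\newcommand{\e}{\varepsilon}
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{known}{Theorem}[section]

\begin{document}
\title{About the Calabi problem for arbitrary measures:\\ the balancing flow on big line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L$ be a big line bundle on a projective manifold $M$ and $\Omega$ any probability measure on $M$. We prove that the $\Omega$-balancing flows with initial data of finite energy converge to the weak K\"ahler flow of the non-pluripolar part of $\Omega$. If $\Omega$ is non-pluripolar, the curvature currents converge uniformly for $0\le t\le\infty$, so the $\Omega$-balanced metrics converge to the solution of the Calabi problem (see Theorem 1). The weak flow exists, is unique, and tends to this solution (see Theorem 2). Cao and Keller treated ample $L$ and smooth positive $\Omega$. In their setting we obtain a complete asymptotic expansion with all time derivatives, and for ample $L$ and $L^p$ densities we obtain uniform convergence (see Theorem 3).
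\end{abstract}

\section{The $\Omega$-balancing flow of a measure}

We begin by setting up the balancing flow for a big line bundle and an arbitrary measure. We then recall what is known about its limit and state our results, Theorems 1, 2 and 3.

Let $M$ be a connected projective manifold of dimension $n\ge1$ and $L$ a big line bundle, with a smooth hermitian metric of curvature $\theta\in c_1(L)$. Fix a smooth positive volume form $dV$ of mass $1$, and put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Let $\PSH$ be the set of $\theta$-psh functions, with the topology of $L^1=L^1(dV)$. For $u\in\PSH$ we write
$$u^\circ=u-\sup_Mu,\qquad \MA(u)=\langle(\theta+dd^cu)^n\rangle/\mathrm{vol}(L),$$
where the brackets denote the non-pluripolar product. Let $P(w)$ be the largest $\theta$-psh minorant of $w$. The Monge-Amp\`ere energy $E$ is the primitive of $\MA$ with $E(P(0))=0$. It satisfies $E(u+c)=E(u)+c$, and $\cE=\{E>-\infty\}$.

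Let $\Omega$ be a Borel probability measure on $M$. It is uniquely the sum of a measure carried by a pluripolar set and a measure $\Omega_{np}$ which is \emph{non-pluripolar}, that is, charges no such set. If $\Omega=\Omega_{np}$, the Calabi problem $\MA(u)=\Omega$ has a unique solution $u_\Omega\in\PSH$ with supremum $0$ \cite[Theorem A]{BEGZ}.

For large $k$ let $N=\dim H^0(L^k)$, and let $\cB$ be the space of hermitian inner products on $H^0(L^k)$. We write $H(s)=H(s,s)$, and $B_H=\sum|s_i|^2$ for an $H$-orthonormal basis $(s_i)$. For $H\in\cB$ and $w\in C^0(M)$ set
\begin{align*}
\FS(H)&=\frac1k\log\frac{B_H}{N},& \Hilb_k(w)(s)&=\int_M|s|^2e^{-kw}dV,\\
T(H)(s)&=N\int_M\frac{|s|^2}{B_H}\,\Omega,& E_k(H)&=-\frac1{kN}\log\det\big(\Hilb_k(0)^{-1}H\big).
\end{align*}
The quotient $|s|^2/B_H$ is taken to be $0$ on the base locus of $L^k$. The fixed points of $T$ are Donaldson's \emph{$\Omega$-balanced} metrics \cite{Do}. The rescaled \emph{$\Omega$-balancing flow} of Cao and Keller \cite{CK} is
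\begin{equation}\label{bal}
\frac{dH_k}{dt}=k\big(T(H_k)-H_k\big),\qquad \phi_k(t):=\FS(H_k(t)).
\end{equation}
Indeed $H^{-1}T(H)-\mathrm{Id}$ is a multiple of their moment map. The time scale is the one for which, as in \cite[Section 2]{CK}, the velocity of the potential tends to $1-\Omega/\MA$ in the smooth case. Since $T$ is smooth and $0\le T(H)\le NH$, the flow exists for all time.

\begin{known}\label{old}
Assume that $L$ is ample.
\begin{itemize}
\item[(i)] {\rm\cite{Do,Wa,Ke}} If $\Omega$ is smooth and positive, the normalized curvatures of the $\Omega$-balanced metrics converge smoothly to $\theta+dd^cu_\Omega$.
\item[(ii)] {\rm\cite[Theorem B]{BBGZ}} They converge as currents if $\Omega$ is non-pluripolar and $u_\Omega\in\cE$.
\item[(iii)] {\rm\cite[Theorem 2]{CK}, \cite{FLM}} Let $\Omega=dV$ and let $\phi_0$ be a smooth K\"ahler potential. The $\Omega$-K\"ahler flow $\dot\phi_t=1-\Omega/\MA(\phi_t)$ has a smooth solution for all $t\ge0$, and $\phi_t^\circ\to u_\Omega$ smoothly.
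\item[(iv)] {\rm\cite[Theorem 1]{CK}} If moreover $H_k(0)=\Hilb_k(\phi_0)$, then $dd^c\phi_k(t)$ tends to $dd^c\phi_t$, in $C^\infty$ on $M$ and in $C^1$ with respect to $t$.
\end{itemize}
\end{known}

In \cite[Section 5.3]{CK}, Cao and Keller ask for versions of (iii) and (iv) for $L^p$ densities and for big line bundles. We shall need no hypothesis on the measure.

\begin{definition}
A sequence $H_k\in\cB$ quantizes $\phi_0\in\cE$ if $\FS(H_k)\to\phi_0$ in $L^1$ and $E_k(H_k)\to E(\phi_0)$.
\end{definition}

Every $\phi_0\in\cE$ can be quantized, and $\Hilb_k(w)$ quantizes $P(w)$ for every continuous $w$ (Corollary \ref{quant}).

\begin{definition}
Let $\nu$ be a non-pluripolar measure of mass at most $1$. A weak $\nu$-K\"ahler flow is a family $(\phi_t)_{t\ge0}$ in $\cE$ such that $\phi_t-t$ is non-increasing, $E(\phi_t)=E(\phi_0)+t(1-\nu(M))$, and
\begin{equation}\label{flow}
(1-\dot\phi_t)\,\MA(\phi_t)=\nu
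\end{equation}
for almost every $t$. Here $\dot\phi_t$ is the pointwise upper right derivative.
\end{definition}

For smooth K\"ahler potentials, the first two conditions follow from (\ref{flow}). Our main result is the following.

\begin{theorem}\label{main}
Let $L$ be big and $\Omega$ any probability measure, and let $H_k(0)$ quantize $\phi_0\in\cE$.
\begin{itemize}
\item[(a)] The potentials $\phi_k(t)$ converge in $L^1$, locally uniformly in $t\ge0$, to the weak $\Omega_{np}$-K\"ahler flow $\phi_t$ starting at $\phi_0$.
\item[(b)] If $\Omega$ is non-pluripolar, then $H_k(t)$ tends to an $\Omega$-balanced metric $H_k(\infty)$ as $t\to\infty$. With $\phi^\circ_\infty:=u_\Omega$, we have
$$\lim_{k\to\infty}\ \sup_{0\le t\le\infty}\|\phi_k(t)^\circ-\phi_t^\circ\|_{L^1}=0.$$
\end{itemize}
\end{theorem}

Thus the limit solves (\ref{flow}) with right-hand side $\Omega$ exactly when $\Omega$ is non-pluripolar. Without this hypothesis the uniformity in (b) can fail (Remark \ref{sharp}). At $t=\infty$, the theorem removes both ampleness and finite energy from Theorem \ref{old}(ii), and covers every measure for which the Calabi problem has a solution.

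We identify the limit points of the balancing flows in Section \ref{limits}. This also constructs the weak flow, which we study in Section \ref{weak}.

\begin{theorem}\label{main2}
Let $L$ be big, $\phi_0\in\cE$, and $\nu$ non-pluripolar of mass at most $1$. There is a unique weak $\nu$-K\"ahler flow starting at $\phi_0$. It is continuous in $L^1$, the function $\phi_t(x)-t$ is concave in $t^{1/(n+1)}$, and (\ref{flow}) holds for every $t>0$. If $\nu=\Omega$ has mass $1$, then $\phi_t^\circ\to u_\Omega$ in $L^1$ and $\MA(\phi_t)\to\Omega$ in total variation as $t\to\infty$.
\end{theorem}

This proves the existence and convergence predicted in \cite[Conjecture 1]{CK}. That conjecture also contains regularity assertions on $u_\Omega$, which we do not address; its $C^{1,1}$ part would force the density to be locally bounded on the ample locus.

Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{regular} we show that better data give better convergence.

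\begin{theorem}\label{main3}
Let $\theta$ be K\"ahler, $\phi_0\in\PSH$ continuous, and $H_k(0)=\Hilb_k(\phi_0)$.
\begin{itemize}
\item[(a)] If $\Omega=f\,dV$ with $0\le f\in L^p$, $p>1$, then $\phi$ is continuous and $\phi_k\to\phi$ uniformly on $M\times[0,\infty)$.
\item[(b)] If $\Omega=dV$ and $\phi_0$ is a smooth K\"ahler potential, there are smooth functions $\zeta_j$ on $M\times[0,\infty)$ such that, for all $m,r\ge0$,
$$\Big\|dd^c\Big(\phi_k-\phi-\sum_{j=1}^mk^{-j}\zeta_j\Big)\Big\|_{C^r(M\times[0,\infty))}=O(k^{-m-1}).$$
\end{itemize}
\end{theorem}

Part (b) contains Theorem \ref{old}(iv), with $C^\infty$ in place of $C^1$ in time.

Let us mention the closest other work. The method of \cite{CK} comes from Fine's quantization of the Calabi flow \cite{Fi}. Berman \cite{Be} obtained the K\"ahler-Ricci flow from Donaldson's iteration by a contraction argument. The Fano analogue of (\ref{flow}) is the inverse Monge-Amp\`ere flow \cite{CHT}, whose weak forms are studied in \cite{Xi,CDL}. Pluripotential flows of the different type $\MA(\phi_t)=e^{\dot\phi_t}\Omega$ are treated in \cite{GLZ,Da,Ka}. For ample $L$, B\l ocki and Darvas \cite{BD} approximate any non-pluripolar $\Omega$ by the Bergman measures of $u_\Omega$; unlike balanced metrics, these are built from the solution.

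\section{The limits of the $\Omega$-balancing flows}\label{limits}

Here $\Omega$ is arbitrary, $\nu=\Omega_{np}$, and $H_k(0)$ quantizes $\phi_0$. We aim at the following statement.

\begin{theorem}\label{identify}
Every sequence $k\to\infty$ has a subsequence along which $\phi_k(t)$ converges in $L^1$ for all $t\ge0$. The limit is a weak $\nu$-K\"ahler flow starting at $\phi_0$. It satisfies (\ref{flow}) at each time at which it has a finite right derivative $\nu$-almost everywhere.
\end{theorem}

We use freely the basic properties of quasi-psh functions \cite{GZ}. In particular $\sup_M$ is continuous on $\PSH$, the set $\{u^\circ:u\in\PSH\}$ is compact, and an inequality between $\theta$-psh functions that holds almost everywhere holds everywhere. We also need the following results; see \cite{BEGZ,DDL} for (a)--(c), \cite[Lemma 4.2]{BBGZ} for (d), and \cite{BB} for (e).

\begin{known}\label{tools}
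Let $u,v\in\PSH$ and $f,w\in C^0(M)$.
\begin{itemize}
\item[(a)] $\MA(u)$ is non-pluripolar of mass at most $1$, with equality if $u\in\cE$. On $\{u>v\}$ it equals $\MA(\max(u,v))$.
\item[(b)] If $\MA(u)\ge g_0\nu$ and $\MA(v)\ge g_1\nu$ with $g_0,g_1\ge0$, then for $0\le\lambda\le1$,
$$\MA((1-\lambda)u+\lambda v)\ge\big((1-\lambda)g_0^{1/n}+\lambda g_1^{1/n}\big)^n\nu.$$
\item[(c)] $E$ is concave, non-decreasing, and continuous along decreasing sequences. If $v\le u$ lie in $\cE$, then $E(u)-E(v)\ge\int(u-v)\MA(u)$, and $E(u)=E(v)$ only if $u=v$.
\item[(d)] If $u\in\cE$, then $\frac{d}{d\e}\big|_{\e=0}E(P(u+\e f))=\int f\,\MA(u)$.
\item[(e)] $E_k(\Hilb_k(w))\to E(P(w))$, and $\FS(\Hilb_k(w))\le w+o(1)$ uniformly.
\end{itemize}
\end{known}

Put $D(w,f)=E(P(w))-E(P(w-f))$. If continuous functions $w_j$ decrease to $u\in\cE$, then $P(w_j-f)$ decreases to $P(u-f)$, so $D(w_j,f)\to D(u,f)$. The next lemma goes back to Cegrell \cite{Ce}.

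\begin{lemma}\label{measure}
If $u_j\to u$ in $\PSH$, then $u_j\to u$ in $\nu$-measure.
\end{lemma}
\begin{proof}
Since $u$ is finite $\nu$-a.e., we may truncate, and assume that the $u_j$ are uniformly bounded and $\omega$-psh for a K\"ahler form $\omega$. Let $v$ be a weak limit point in $L^2(\nu)$. By Mazur's lemma, suitable convex combinations of the $u_j$ tend to $v$ $\nu$-a.e.\ and to $u$ in $L^1$. Their upper limit is $u$ outside a pluripolar set, so $v=u$. Hence $\int u_j\,\nu\to\int u\,\nu$. As $\limsup u_j\le u$, the convergence holds in $L^1(\nu)$.
\end{proof}

\subsection{Estimates in the Bergman space}

We compare inner products through their relative spectrum, as in \cite{DLR}. Given $H,G\in\cB$, choose a $G$-orthonormal and $H$-orthogonal basis $(s_i)$, and write $H(s_i)=e^{ka_i}$ with $a_1\ge\dots\ge a_N$. By the min-max principle, $a_i=a_i(H,G)$ increases with $H$ and decreases with $G$. The mean of the $a_i$ is $E_k(G)-E_k(H)$. We set $d(H,G)=\max|a_i|$. This distance bounds $|\FS(H)-\FS(G)|$.

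Outside the base locus, $p_i=|s_i|^2/B_G$ and $q_i=e^{-ka_i}|s_i|^2/B_H$ are two probability vectors, related by
\begin{equation}\label{pq}
q_i=p_i\,e^{-k(a_i+\FS(H)-\FS(G))}.
\end{equation}
We extend them by $0$ to the base locus. Then
\begin{equation}\label{Tq}
\frac{T(H)(s_i)}{H(s_i)}=N\int q_i\,\Omega,\qquad \frac{T(G)(s_i)}{G(s_i)}=N\int p_i\,\Omega.
\end{equation}
If $H$ and $G$ depend on $t$ and $F$ is smooth, differentiating the trace of $F(k^{-1}\log G^{-1}H)$ gives
\begin{equation}\label{der}
\frac d{dt}\sum_iF(a_i)=\frac1k\sum_iF'(a_i)\Big(\frac{\dot H(s_i)}{H(s_i)}-\frac{\dot G(s_i)}{G(s_i)}\Big).
\end{equation}
Finally, $\tr(H^{-1}\Hilb_k(0))=\int B_H\,dV$, so the arithmetic-geometric inequality yields
\begin{equation}\label{sup}
E_k(H)\le\sup_M\FS(H).
\end{equation}

We first prove a contraction property; compare \cite{Be,HKKP}.

\begin{lemma}\label{contract}
Let $H(t)$ solve (\ref{bal}), and let $G(t)$ satisfy
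$$-k\e G\le\dot G-k(T(G)-G)\le k\e G.$$
Then $d(H,G)-\e t$ is non-increasing. If $\e=0$, so is $\sum|a_i(H,G)|$.
\end{lemma}
\begin{proof}
Let $F$ be smooth and convex. At a point outside the base locus put $b=\FS(G)-\FS(H)$. By (\ref{pq}),
$$\sum F'(a_i)(q_i-p_i)=\sum\big(F'(a_i)-F'(b)\big)\big(e^{-k(a_i-b)}-1\big)p_i\le0.$$
By (\ref{Tq}) and (\ref{der}), $\frac d{dt}\sum F(a_i)\le\e\sum|F'(a_i)|$. For the first claim take $F(a)=\cosh(ra)$ and let $r\to\infty$. For the second, let $F(a)$ tend to $|a|$.
\end{proof}

\begin{lemma}\label{semi}
Suppose that $\FS(H_k)\to u$ in $\PSH$, possibly along a subsequence. Let $w>u$ and $f\ge0$ be continuous. Then $H_k\ge\Hilb_k(w)$ for large $k$, $\limsup E_k(H_k)\le E(u)$, and, with $a_-=\max(-a,0)$,
$$\limsup\frac1N\sum_ia_i\big(H_k,\Hilb_k(w-f)\big)_-\le D(w,f).$$
\end{lemma}
\begin{proof}
By Hartogs' lemma, $\FS(H_k)\le w-k^{-1}\log N$ for large $k$. Hence $|s|^2\le H_k(s)B_{H_k}\le H_k(s)e^{kw}$, which gives the first claim. It follows that $\limsup E_k(H_k)\le E(P(w))$, and we let $w$ decrease to $u$. The last sum increases if $H_k$ is replaced by $\Hilb_k(w)$. All the $a_i$ are then non-positive, with mean $E_k(\Hilb_k(w-f))-E_k(\Hilb_k(w))$, and Theorem \ref{tools}(e) applies.
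\end{proof}

\begin{corollary}\label{quant}
$\Hilb_k(w)$ quantizes $P(w)$ for continuous $w$, and every $\phi_0\in\cE$ can be quantized.
\end{corollary}
\begin{proof}
By (\ref{sup}) and Theorem \ref{tools}(e), $\FS(\Hilb_k(w))$ is relatively compact and any limit point satisfies $u\le P(w)$. Lemma \ref{semi} gives $E(u)\ge E(P(w))$, so $u=P(w)$. For general $\phi_0$, take continuous $w_j\downarrow\phi_0$ and use $\Hilb_k(w_{j(k)})$ with $j(k)\to\infty$ slowly enough.
\end{proof}

\subsection{The limits are subsolutions}\label{subsol}

It is convenient to work with
$$\hat H_k(t)=e^{kt}H_k(t),\qquad\psi_k(t)=\FS(\hat H_k(t))=\phi_k(t)-t.$$
Then $d\hat H_k/dt=kT(\hat H_k)$. So $\hat H_k$ increases, $\psi_k$ decreases, and
\begin{equation}\label{Ek}
E_k(\hat H_k(t))\ge E_k(H_k(0))-t,
\end{equation}
with equality if $\Omega$ does not charge the base locus.

Let $(\psi_t)$ be any non-increasing family in $\cE$. Outside the pluripolar set $\bigcup_{j\in\mathbb N}\{\psi_j=-\infty\}$ we define its \emph{speed}
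$$g_t=\liminf_{\e\downarrow0}\frac{\psi_t-\psi_{t+\e}}{\e}.$$
For all but countably many $t$, $\psi_t$ is the infimum of the $\psi_r$ with $r<t$ rational. Hence $\psi$ is Borel in $(x,t)$. So is $g$, since one may take $\e=1/j$ in its definition. We call $\psi$ a \emph{subsolution} if $g_t\MA(\psi_t)\ge\nu$ for almost every $t$. By Theorem \ref{tools}(c) and Fatou's lemma,
\begin{equation}\label{fatou}
\int g_t\,\MA(\psi_t)\le\liminf_{\e\downarrow0}\frac{E(\psi_t)-E(\psi_{t+\e})}\e.
\end{equation}
Since $E(\psi_t)$ is monotone, every subsolution therefore satisfies
\begin{equation}\label{drop}
E(\psi_{t'})\le E(\psi_t)-(t'-t)\nu(M)\qquad(0\le t\le t').
\end{equation}

By (\ref{sup}) and (\ref{Ek}), $\psi_k(t)$ is relatively compact for each $t$. Extract a subsequence converging at all rational times. By monotonicity it also converges at every $t$ where the limit of $\int\psi_k(\cdot)\,dV$ has no jump. The remaining times are countable, and we extract again. We obtain a non-increasing limit $\psi_t$ with $\psi_0=\phi_0$. It lies in $\cE$ by Lemma \ref{semi} and (\ref{Ek}). For the rest of this section $k$ runs through this subsequence.

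\begin{proposition}\label{sub}
We have $g_t\MA(\psi_t)\ge\nu$ at each time at which $\psi$ has a finite right derivative $\nu$-a.e. In particular $\psi$ is a subsolution.
\end{proposition}
\begin{proof}
We first show that, for all $t\ge0$, $\e>0$ and continuous $f\ge0$,
\begin{equation}\label{key}
\e\,\nu(\psi_{t+\e}>\psi_t-f)\le D(\psi_t,f).
\end{equation}
Let $w>\psi_t$ be continuous, $G=\Hilb_k(w-f)$ and $a_i=a_i(\hat H_k(r),G)$. Fix $\delta>0$ and put $Y_k=\{\psi_k(t+\e)>\FS(G)+\delta\}$. For $r\le t+\e$, monotonicity and (\ref{pq}) give $\sum_{a_i\ge0}q_i\le e^{-k\delta}$ on $Y_k$. Let $F\ge0$ be smooth and non-increasing, with $F'=-1$ on $(-\infty,0]$. By (\ref{Tq}) and (\ref{der}),
$$\frac d{dr}\,\frac1N\sum F(a_i)=\int\sum F'(a_i)q_i\,\Omega\le-(1-e^{-k\delta})\,\nu(Y_k).$$
Integrating over $[t,t+\e]$ and letting $F(a)$ tend to $a_-$, we get
$$\e(1-e^{-k\delta})\,\nu(Y_k)\le\frac1N\sum a_i(\hat H_k(t),G)_-.$$
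Now $\FS(G)\le w-f+o(1)$. So Lemmas \ref{measure} and \ref{semi} give
$$\e\,\nu(\psi_{t+\e}>w-f+2\delta)\le D(w,f).$$
Letting $\delta\downarrow0$ and $w\downarrow\psi_t$ proves (\ref{key}).

Let $t$ be as in the statement. Apply (\ref{key}) to $\e f$, divide by $\e$, and let $\e\downarrow0$. Fatou's lemma and Theorem \ref{tools}(d) give
$$\nu(g_t<f)\le\int f\,\MA(\psi_t).$$
If $K\subset\{g_t<c\}$ is compact, we let $f$ decrease to $c\mathbf 1_K$ and obtain $\nu(K)\le c\,\MA(\psi_t)(K)$. By inner regularity, $\nu\le c\,\MA(\psi_t)$ on $\{g_t<c\}$. Using this on each set $\{j\delta\le g_t<(j+1)\delta\}$ gives $\nu\le(g_t+\delta)\MA(\psi_t)$, and we let $\delta\downarrow0$. Almost every $t$ qualifies, by Lebesgue's theorem on monotone functions and Fubini's theorem.
\end{proof}

\subsection{The pluripolar part}

It remains to bound the energy from below.

\begin{proposition}\label{lower}
$E(\psi_t)\ge E(\psi_0)-t\nu(M)$ for all $t\ge0$.
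\end{proposition}

If $\Omega=\nu$, this follows from (\ref{Ek}) and Lemma \ref{semi}. In general we show that the pluripolar part of $\Omega$ moves only $o(N)$ directions of $H^0(L^k)$.

Write $R=\Hilb_k(0)$ and fix a very ample line bundle $A$ with a positively curved metric. By the theorems of Bertini and Fubini, there is $\tau\in H^0(A)$ with $\sup|\tau|=1$ whose divisor $Z$ is smooth and has $\Omega(Z)=0$.

\begin{lemma}\label{gap}
Let $K\subset M\setminus Z$ be compact and pluripolar. Let $Q_k(s)=\int_K|s|^2d\mu_k$, where the $\mu_k$ are positive measures for which these forms are finite. Let $m_k(c)$ be the number of eigenvalues of $Q_k$ relative to $R$ that exceed $e^{kc}$. Then $m_k(-c)-m_k(c)=o(N)$ for each $c>0$.
\end{lemma}
\begin{proof}
For every $\Lambda>0$ there are $l$ and $\sigma\in H^0(A^l)$ with
$$\sup_M|\sigma|=1,\qquad|\sigma|^2\le e^{-\Lambda l}\ \text{ on }K.$$
Indeed, by the global Josefson theorem \cite{GZ} there is a function $u$, psh for the curvature of $A$, with $\sup u=0$ and $u=-\infty$ on $K$. Choose a continuous $w\ge u$ with $w\le-\Lambda-1$ on $K$. Apply Corollary \ref{quant} and Theorem \ref{tools}(e) to $A$. For large $l$, the function $\FS(\Hilb_l(w))$ is at most $w+\frac12$ and has maximum at least $-\frac12$. A multiple of the unit section which realizes this maximum is the required $\sigma$.

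Fix $0<\delta<1$ and let $j=\lfloor\delta k/l\rfloor$. Let $W_0\subset H^0(L^k)$ be the space of sections divisible by $\tau^{lj}$. Its codimension is at most $lj\,h^0(Z,L^k)\le C\delta N$. The map
$$s\longmapsto s'=s\,(\sigma/\tau^l)^j$$
sends $W_0$ injectively into $H^0(L^k)$. Jensen's inequality, and the compactness of normalized quasi-psh functions applied to $s$ and $\sigma$, give
$$\log R(s')\ge\int\log|s'|^2dV\ge\log\sup|s|^2-Ck\ge\log R(s)-Ck.$$
On $K$ we have $|s'|^2\le e^{Ck-\Lambda lj}|s|^2$. These constants $C$ do not depend on $\Lambda$, $\delta$ or $k$.

On a subspace of $W_0$ of codimension at most $m_k(c)$ we have $Q_k\le e^{kc}R$, hence
$$Q_k(s')\le e^{(2C+c)k-\Lambda lj}R(s').$$
Choose $\Lambda$ with $\Lambda\delta>2C+2c$. For large $k$ we get $Q_k\le e^{-kc}R$ on the image of this subspace. Therefore $m_k(-c)\le m_k(c)+C\delta N$, and $\delta$ is arbitrary.
\end{proof}

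\begin{proof}[Proof of Proposition \ref{lower}]
Fix $t$ and $K$ as in the lemma. We omit the index $k$ and write $\hat H(r)=H'(r)+Q(r)$, where
$$Q(r)(s)=kN\int_0^r\!\!\int_K\frac{|s|^2}{B_{\hat H(r')}}\,\Omega\,dr'.$$
By Lemma \ref{semi}, $H'(r)\ge\hat H(0)\ge e^{-kC_0}R$ for some $C_0>0$. So the $a_i(\hat H(t),R)$ are at least $-C_0$, and their mean is bounded above by (\ref{Ek}). As $Q(t)\le\hat H(t)$, the counting function of $Q(t)$ satisfies $m_k(c)\le CN/c$. Lemma \ref{gap} with $c$ large now gives $m_k(-C_0-1)=o(N)$. Hence there is a subspace $W$ of codimension $o(N)$ on which
$$Q(r)\le Q(t)\le e^{-k}\hat H(0),\quad\text{so}\quad\hat H(r)\le(1+e^{-k})H'(r)\qquad(r\le t).$$

Put $\ell(H)=\frac1{kN}\log\det\big((R|_W)^{-1}H|_W\big)$. Since $B_H=\sup_s|s|^2/H(s)$,
$$\frac d{dr}\ell(H'(r))=\int_{M\setminus K}\frac{B_{H'(r)|_W}}{B_{\hat H(r)}}\,\Omega\le(1+e^{-k})\,\Omega(M\setminus K).$$
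Let $w>\psi_t$ be continuous and $G=\Hilb_k(w)$. Then $G\le\hat H(t)$ for large $k$, and therefore
$$\ell(G)\le\ell(\hat H(0))+t\,\Omega(M\setminus K)+o(1).$$
The $a_i(G,R)$ are bounded above and the $a_i(\hat H(0),R)$ are bounded below. So Cauchy's interlacing theorem gives $\ell(G)\ge-E_k(G)-o(1)$ and $\ell(\hat H(0))\le-E_k(\hat H(0))+o(1)$. In the limit,
$$E(P(w))\ge E(\psi_0)-t\,\Omega(M\setminus K).$$
Let $w\downarrow\psi_t$. By inner regularity, $K$ can be chosen with $\Omega(M\setminus K)$ arbitrarily close to $\nu(M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identify}]
Propositions \ref{sub} and \ref{lower} and (\ref{drop}) give $E(\psi_t)=E(\psi_0)-t\nu(M)$. By (\ref{fatou}), $g_t\MA(\psi_t)$ has mass at most $\nu(M)$ for every $t$. The inequality in Proposition \ref{sub} is thus an equality, which is (\ref{flow}) for $\phi_t=\psi_t+t$.
\end{proof}

\section{The weak K\"ahler flow and the proof of Theorem \ref{main2}}\label{weak}

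\subsection{Existence and uniqueness}\label{exist}

We call $\psi_t$ a \emph{solution} if $\psi_t+t$ is a weak $\nu$-K\"ahler flow.

\begin{proposition}\label{comp}
If $\chi$ is a subsolution, $\psi$ a solution and $\chi_0\le\psi_0$, then $\chi_t\le\psi_t$ for all $t$.
\end{proposition}
\begin{proof}
For all but countably many $c>0$, the set $\{\chi=\psi+c\}$ is negligible for $\nu\otimes dt$. Fix such a $c$ and let $m_t=\max(\chi_t,\psi_t+c)$. On $\{\chi_t>\psi_t+c\}$ we have $\MA(m_t)=\MA(\chi_t)$ and
$$m_t-m_{t+\e}\ge\min(\chi_t-\chi_{t+\e},\ \chi_t-\psi_t-c).$$
So the speed of $m$ is there at least that of $\chi$. The symmetric statements hold on $\{\chi_t<\psi_t+c\}$. Hence $m$ is a subsolution, and (\ref{drop}) gives
$$E(m_t)\le E(\psi_0+c)-t\nu(M)=E(\psi_t+c).$$
By Theorem \ref{tools}(c), $m_t=\psi_t+c$. Let $c\downarrow0$.
\end{proof}

Uniqueness follows. Existence follows from Corollary \ref{quant} and Theorem \ref{identify}, applied to the sum of $\nu$ and a point mass of weight $1-\nu(M)$. By uniqueness, the whole sequence $\phi_k(t)$ converges in Theorem \ref{identify}.

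The one-sided $L^1$ limits of a solution at time $t$ are comparable with $\psi_t$. They have the same energy as $\psi_t$, since $E$ is monotone and $r\mapsto E(\psi_r)$ is continuous. So they equal $\psi_t$, and the flow is continuous in $L^1$.

For the concavity we rescale time, a device used in \cite{GLZ}.

\begin{proposition}\label{concave}
A solution is concave as a function of $t^{1/(n+1)}$.
\end{proposition}
\begin{proof}
Let $0<\lambda<1$ and $\alpha,\beta>0$ satisfy $(1-\lambda)\alpha^{1/(n+1)}+\lambda\beta^{1/(n+1)}=1$. Put $\chi_t=(1-\lambda)\psi_{\alpha t}+\lambda\psi_{\beta t}$. For almost every $t$, the speeds $g=g_{\alpha t}$ and $g'=g_{\beta t}$ are positive and finite $\nu$-a.e., with $\MA(\psi_{\alpha t})\ge\nu/g$ and $\MA(\psi_{\beta t})\ge\nu/g'$. By Theorem \ref{tools}(b), the product of $\MA(\chi_t)$ and the speed of $\chi$ is at least
$$\big((1-\lambda)\alpha g+\lambda\beta g'\big)\big((1-\lambda)g^{-1/n}+\lambda g'^{-1/n}\big)^n\nu.$$
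By H\"older's inequality this is at least $\nu$. So $\chi_t\le\psi_t$ by Proposition \ref{comp}. This is the concavity on $t>0$, and it extends to $t=0$ by continuity in $L^1$.
\end{proof}

Outside a pluripolar set, the right derivative therefore exists and is finite at every $t>0$. By Theorem \ref{identify}, (\ref{flow}) holds for every $t>0$.

\subsection{The behavior at infinity}

We now assume that $\Omega=\nu$ is non-pluripolar. Given $H\in\cB$ and $x$ outside the base locus, let $\Pi_x$ be the $H$-orthogonal projection of rank one with $H(\Pi_xs,s)=|s(x)|^2/B_H(x)$. Set
$$S=H^{-1}T(H)=N\int_M\Pi_x\,\Omega,\qquad\kappa(H)=\frac1N\tr|S-\mathrm{Id}|.$$
The number $\kappa(H)$ is invariant under scaling, and vanishes exactly when $H$ is balanced. We show that almost balanced metrics almost solve the Calabi problem.

\begin{proposition}\label{elliptic}
If $\FS(H_k)\to u$ in $\PSH$ and $\limsup\kappa(H_k)\le\kappa$, then $\Omega(Y)\le\MA(u)(Y)+\kappa$ for every Borel set $Y$. Consequently, any sequence with $\kappa(H_k)\to0$ satisfies $\FS(H_k)^\circ\to u_\Omega$. The same holds along subsequences.
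\end{proposition}
\begin{proof}
Let $u'=\max(u,P(0)-C)\in\cE$, and let $K\subset\{u>P(0)-C\}$ be compact. Take continuous functions $w>u'$ and $f\ge\mathbf 1_K$, and numbers $0<b<\e$. Put
$$G=\Hilb_k(w-\e f),\qquad I=\{i:a_i(H_k,G)<-b\}.$$
By (\ref{Tq}) and Lemma \ref{semi},
$$\int\sum_{i\in I}q_i\,\Omega\le\frac{|I|}N+\kappa(H_k)\le\frac{D(w,\e f)}b+\kappa+o(1).$$
By (\ref{pq}), $\sum_{i\notin I}q_i\le e^{-k(\FS(H_k)-\FS(G)-b)}$. By Lemma \ref{measure}, this tends to $0$ in $\Omega$-measure on $\{u>w-\e f+b\}$. So this set has measure at most $D(w,\e f)/b+\kappa$. As $w\downarrow u'$, it increases to a set containing $K$. Hence
$$\Omega(K)\le D(u',\e f)/b+\kappa.$$
Let $b\uparrow\e$, then $\e\downarrow0$, then $f\downarrow\mathbf 1_K$. Theorem \ref{tools}(d) and (a) give $\Omega(K)\le\MA(u)(K)+\kappa$. The sets $\{u>P(0)-C\}$ increase to $\{u>-\infty\}$, so the first claim follows by inner regularity. If $\kappa=0$, it forces $\MA(u)=\Omega$. The second claim follows by rescaling $H_k$ and by compactness.
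\end{proof}

\begin{proposition}\label{decay}
Along (\ref{bal}), $\kappa(H_k(t))\to0$ as $t\to\infty$, uniformly in large $k$.
\end{proposition}
\begin{proof}
We have $\kappa(H_k(t))=\lim_{\e\downarrow0}\frac1{N\e}\sum|a_i(H_k(t+\e),H_k(t))|$. By Lemma \ref{contract}, this is non-increasing in $t$.

Fix $\e>0$. By compactness and Lemma \ref{measure}, there is $\Lambda$ with $\Omega(u^\circ<-\Lambda)\le\e$ for all $u\in\PSH$. Given $k$ and $t$, let $Y=\{\psi_k(t)^\circ\ge-\Lambda\}$. By (\ref{sup}) and (\ref{Ek}), $\psi_k(0)-\psi_k(t)\le t+C_\e$ on $Y$, with $C_\e$ independent of $k$ and $t$.

At time $r$ put $S_Y=N\int_Y\Pi_x\,\Omega$, so that $0\le S_Y\le S$. Since $\partial_r\psi_k(r)(x)=-\tr(S\Pi_x)$,
$$\int_0^t\frac{\tr S_Y^2}N\,dr\le\int_0^t\frac{\tr(SS_Y)}N\,dr=\int_Y\big(\psi_k(0)-\psi_k(t)\big)\,\Omega\le t+C_\e.$$
Also $\frac1N\tr S_Y=\Omega(Y)\ge1-\e$. So at some time $r\le t$ we have $\frac1N\tr(S_Y-\mathrm{Id})^2\le2\e+C_\e/t$. As $\frac1N\tr(S-S_Y)\le\e$, we obtain
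\[\kappa(H_k(t))\le\kappa(H_k(r))\le\e+(2\e+C_\e/t)^{1/2}.\qedhere\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main2}]
We know that $\phi_k(t)\to\phi_t$ for each $t$. By the last two propositions, $\sup_Y\big(\Omega(Y)-\MA(\phi_t)(Y)\big)\to0$ as $t\to\infty$. Both measures have mass $1$, so this is convergence in total variation. Given $t_j\to\infty$, choose increasing $k_j$ with $\|\phi_{k_j}(t_j)^\circ-\phi_{t_j}^\circ\|_{L^1}\to0$. Since $\kappa(H_{k_j}(t_j))\to0$, Proposition \ref{elliptic} gives $\phi_{t_j}^\circ\to u_\Omega$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We need the behavior of (\ref{bal}) for fixed $k$. The argument is that of \cite{Do}.

\begin{lemma}\label{fixed}
If $\Omega$ charges no hypersurface, there is an $\Omega$-balanced metric in $\cB$, unique up to scale, and (\ref{bal}) converges to such a metric.
\end{lemma}
\begin{proof}
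The flow (\ref{bal}) is, up to a constant factor, the downward gradient flow on the symmetric space $\cB$ of the scale invariant function
$$\Psi(H)=\int\big(\FS(H)-\FS(\Hilb_k(0))\big)\,\Omega-E_k(H).$$
Along a geodesic $H_r(s_i)=e^{kra_i}$,
$$\Psi(H_r)-\Psi(H_0)=\frac1k\int\log\Big(\sum p_ie^{-kra_i}\Big)\Omega+\frac rN\sum a_i.$$
All the $p_i$ are positive $\Omega$-a.e. Unless the $a_i$ are all equal, this function of $r$ is strictly convex, with slope $\frac1N\sum a_i-\min a_i>0$ at infinity. So $\Psi$ is proper and strictly convex on each level set of $E_k$. The flow preserves these sets, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Section \ref{exist}, $\psi_k(t)\to\psi_t$ in $L^1$ for each $t$, and the limit is continuous in $t$. For $t'\le t\le t''$ we have $\psi_k(t'')\le\psi_k(t)\le\psi_k(t')$. Taking a fine partition of a compact interval shows that the convergence is uniform on it. This proves (a).

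For (b), Lemma \ref{fixed} provides $H_k(\infty)$. It suffices to compare $\phi_{k_j}(t_j)^\circ$ and $\phi_{t_j}^\circ$ when $k_j\to\infty$ and $t_j\to t$ in $[0,\infty]$. If $t<\infty$, both tend to $\phi_t^\circ$ by (a). If $t=\infty$, the first tends to $u_\Omega$ by Propositions \ref{decay} and \ref{elliptic}, and the second by Theorem \ref{main2}.
\end{proof}

\begin{remark}\label{sharp}
Let $M$ be a curve and $\Omega$ a measure without atoms carried by a polar set. Then $\phi_t=\phi_0+t$. By Lemma \ref{fixed}, $\phi_k(\infty)^\circ$ exists and does not depend on $\phi_0$. So the convergence $\phi_k(t)^\circ\to\phi_t^\circ$ is uniform on $[0,\infty)$ for at most one value of $\phi_0^\circ$.
\end{remark}

\section{The regular cases and the proof of Theorem \ref{main3}}\label{regular}

From now on $\theta$ is K\"ahler. We use the Tian-Yau-Zelditch expansion in the following form \cite[Theorem 4.1.1]{MM}.

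\begin{known}\label{tyz}
For a smooth K\"ahler potential $v$, the function $\rho_k(v)=e^{k(\FS(\Hilb_k(v))-v)}$ has an asymptotic expansion $\sum_{j\ge0}k^{-j}b_j(v)$ in $C^\infty(M)$. Here $b_0(v)=\MA(v)/dV$, and each $b_j(v)$ is a smooth function of a finite jet of $\theta+dd^cv$. The expansion is uniform when this form varies in a $C^\infty$-compact set of K\"ahler forms.
\end{known}

Every continuous $u\in\PSH$ is a uniform limit of smooth K\"ahler potentials \cite{GZ}. Hence $\FS(\Hilb_k(u))\to u$ uniformly.

\subsection{Densities in $L^p$}

Let $\Omega=f\,dV$ as in Theorem \ref{main3}(a). By Ko\l odziej's theorem \cite{Ko}, the normalized solutions of the Calabi problem with densities bounded in $L^p$ form a relatively compact subset of $C^0(M)$.

\begin{lemma}\label{cont}
The function $\phi$ is continuous on $M\times[0,\infty)$, and $\phi_t$ converges uniformly to a function $\phi_\infty\in u_\Omega+\mathbb R$.
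\end{lemma}
\begin{proof}
Comparison with the solutions $u_\Omega-t\pm C$ shows that $\phi$ is bounded. Proposition \ref{concave} gives $g_t\ge(\psi_0-\psi_t)/((n+1)t)$, that is,
\begin{equation}\label{upper}
(\psi_0-\psi_t)\,\MA(\psi_t)\le(n+1)t\,\Omega.
\end{equation}
For large $t$ we get $\MA(\phi_t)\le2(n+1)\Omega$, so $\phi_t^\circ\to u_\Omega$ uniformly. As $E(\phi_t)$ is constant, $\phi_t$ itself converges.

Fix $t>0$ and $0<\delta<1$, and let continuous $v_j\in\PSH$ decrease to $u=\psi_t$. By Dini's lemma, $v_j\le\psi_0+\delta$ for large $j$. By (\ref{upper}), $\MA(u)\le\Lambda\Omega$ on $U_j=\{u<v_j-2\delta\}$, where $\Lambda=(n+1)t/\delta$. The $U_j$ decrease to $\emptyset$, so $f_j=\delta^{-n}\Lambda\mathbf 1_{U_j}f$ has $L^p$ norm at most $\frac12$ for large $j$. Solve
$$\MA(z_j)=(f_j+c_j)\,dV,\qquad\sup z_j=\inf u,$$
where $c_j\in[\frac12,1]$ is a constant. The $z_j$ are bounded independently of $j$ and $\delta$. Let $v=(1-\delta)v_j+\delta z_j-2\delta$. On $\{u<v\}\subset U_j$ we have $\MA(v)\ge\MA(u)+\frac12\delta^ndV$. The comparison principle $\int_{u<v}\MA(v)\le\int_{u<v}\MA(u)$ gives $u\ge v\ge v_j-C\delta$. So $v_j\to u$ uniformly, and $\psi_t$ is continuous.

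Finally, $\psi$ is non-increasing, concave in $t^{1/(n+1)}$ and locally bounded. So it is locally Lipschitz in this variable, uniformly on $M$.
\end{proof}

The next lemma applies an iteration of De Giorgi-Ko\l odziej type to the relative spectrum.

\begin{lemma}\label{DG}
Let $w$ be a smooth K\"ahler potential, $G=\Hilb_k(w)$ and $H=H_k\in\cB$. Put $y(c)=\frac1N\#\{i:a_i(H,G)>c\}$. Assume that $y(0)\to0$ as $k\to\infty$ and that, for a fixed $C$ and all $c\ge0$, $0<\delta\le1$,
\begin{equation}\label{iter}
\delta\,y(c+3\delta)\le C\,\Omega\big(\FS(H)<\FS(G)-c-\delta\big)+Ce^{-k\delta}.
\end{equation}
Then $\max_ia_i(H,G)\le o(1)$.
\end{lemma}
\begin{proof}
Suppose that $y=y(c)$ is positive and small, and let $z=\frac1k\log\sum_{a_i\le c}p_i$. Then $z\le0$ and $\FS(H)\ge\FS(G)-c+z$. By Theorem \ref{tyz}, $dd^cz\ge-C\theta$ and $\int p_i\,dV\le C/N$. The set where $\sum_{a_i>c}p_i>\frac12$ thus has volume at most $2Cy$. Hence, for a suitable $C_1$, every ball of radius $r=C_1y^{1/2n}$ contains a point where $z\ge-k^{-1}\log2$. Since $y\ge1/N$, we also have $1/k\le Cr^2$.

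Rescale a coordinate ball of radius $3r$ by $1/r$. The function $z/r^2$ is non-positive, its complex Hessian is bounded below, and its supremum on the unit ball is bounded below, all uniformly. By the uniform integrability theorem of H\"ormander and Skoda \cite{GZ}, $e^{-\alpha z/r^2}$ has bounded mean on the unit ball for a uniform $\alpha>0$. Covering $M$ by $O(r^{-2n})$ balls gives $\int e^{-\alpha z/r^2}dV\le C$. By H\"older's inequality, with a smaller $\alpha$,
$$\Omega(z<-\delta)+e^{-k\delta}\le C\exp(-\alpha\delta y^{-1/n}).$$
Take $\delta=y^{1/2n}$ in (\ref{iter}). If $y$ is below a fixed threshold, we get $y(c+3y^{1/2n})\le y/2$. Iterating from $c=0$ shows that $y(c)=0$ for $c=Cy(0)^{1/2n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(a)]
Let $H^b_k$ be the balanced metric, scaled so that $\FS(H_k^b)\to\phi_\infty$ in $L^1$. Let $(H,u)$ be either $(\hat H_k(t),\psi_t)$ for a fixed $t$, or $(H^b_k,\phi_\infty)$. We claim that
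\begin{equation}\label{claim}
d(H,\Hilb_k(u))\to0.
\end{equation}
Fix $\e>0$. By Lemma \ref{semi}, $H\ge\Hilb_k(u+\e)$ for large $k$. For the other bound, choose a smooth K\"ahler potential $w$ with $u-2\e\le w\le u-\e$. It suffices to check the hypotheses of Lemma \ref{DG}. By (\ref{pq}), for any inner product $H$ and any real $c$,
\begin{equation}\label{tail}
\int\sum_{a_i>c+2\delta}q_i\,\Omega\le\Omega\big(\FS(H)<\FS(G)-c-\delta\big)+e^{-k\delta}.
\end{equation}

If $H$ is balanced, the left side is $y(c+2\delta)$, which gives (\ref{iter}). Taking $c=-\e$ and $\delta=\e/2$, Lemma \ref{measure} gives $y(0)\to0$.

If $H=\hat H_k(t)$, take a smooth $F$ vanishing on $(-\infty,c+2\delta]$, with $0\le F'\le1$ and $F(c+3\delta)\ge\delta/2$. The function $\frac1N\sum F(a_i(\hat H_k(r),G))$ vanishes at $r=0$, since $w\le\phi_0$. For $r\le t$, its derivative is at most the right side of (\ref{tail}) at time $t$, by (\ref{der}) and the monotonicity of $\psi_k$. This gives (\ref{iter}) with $C=2t$. For $\eta>0$ and large $k$, the numbers $a_i(H,\Hilb_k(u+\eta))$ are non-negative, and their mean tends to $\eta$ by the equality in (\ref{Ek}). They exceed $a_i(H,G)+\e$, so $\limsup y(0)\le\eta/\e$. Hence $y(0)\to0$, and (\ref{claim}) is proved.

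By (\ref{claim}), $\phi_k(t)\to\phi_t$ uniformly on $M$ for each $t$. By monotonicity and Lemma \ref{cont}, this is uniform on each $M\times[0,t_0]$. For $t\ge t_0$, Lemma \ref{contract} and (\ref{claim}) give
$$d(H_k(t),H_k^b)\le d(H_k(t_0),H_k^b)\le\|\phi_{t_0}-\phi_\infty\|_{C^0}+o(1).$$
Both $\FS(H_k^b)$ and $\phi_t$ tend uniformly to $\phi_\infty$, so we conclude by taking $t_0$ large.
\end{proof}

\subsection{Smooth volume forms}

Now $\Omega=dV$, and $\phi$ is the smooth flow of Theorem \ref{old}(iii). We build approximate solutions as in \cite{Fi,CK}, and compare them with (\ref{bal}) by Lemma \ref{contract}.

Call a smooth function $\eta$ on $M\times[0,\infty)$ \emph{tame} if its derivatives of positive order are bounded, and those of $\dot\eta$ decay exponentially in $t$.

\begin{lemma}\label{formal}
There are tame functions $\eta_1,\eta_2,\dots$, vanishing at $t=0$, such that for each $m$ the function $v=\phi+\sum_{j=1}^mk^{-j}\eta_j$ satisfies
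\begin{equation}\label{approx}
\dot v=1-1/\rho_k(v)+O(k^{-m-1})
\end{equation}
in $C^\infty(M)$, uniformly in $t\ge0$.
\end{lemma}
\begin{proof}
Let $\mathcal L_t$ be the linearization of $v\mapsto-1/b_0(v)$ at $\phi_t$. It is uniformly elliptic, has no term of order zero, and its coefficients are bounded with all derivatives. By the parabolic Harnack inequality, the oscillation of a solution of $\dot\eta=\mathcal L_t\eta$ contracts by a fixed factor in unit time. Consider $\dot\eta-\mathcal L_t\eta=\gamma$. Duhamel's formula and the Schauder estimates show that if $\gamma$ and its derivatives are bounded, or decay exponentially, then so do the derivatives of positive order of $\eta$. Applied to $\dot\phi$, which solves the homogeneous equation, this shows that $\phi$ is tame.

By Theorem \ref{tyz}, (\ref{approx}) amounts to the equations $\dot\eta_j-\mathcal L_t\eta_j=\gamma_j$, where $\gamma_j$ is a smooth function of finite spatial jets of $dd^c\phi,dd^c\eta_1,\dots,dd^c\eta_{j-1}$. We solve them in turn. By induction $\gamma_j$ is bounded and $\dot\gamma_j$ decays exponentially, with all derivatives. Apply the previous paragraph to $\eta_j$, and then to $\dot\eta_j$, whose source term is $\dot\gamma_j+\dot{\mathcal L}_t\eta_j$. This shows that $\eta_j$ is tame.
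\end{proof}

\begin{lemma}\label{osc}
The oscillation on $M$ of $\phi_k(t)-\FS(\Hilb_k(v(t)))$ is $O(k^{-m})$, uniformly in $t\ge0$.
\end{lemma}
\begin{proof}
Let $G(t)=\Hilb_k(v(t))$. Then
$$\big(\dot G-k(T(G)-G)\big)(s)=-k\int\Big(\dot v-1+\frac1{\rho_k(v)}\Big)|s|^2e^{-kv}dV.$$
By Lemma \ref{contract}, $d(H_k(t),G(t))\le Ctk^{-m-1}$. This settles the case $t\le k$.

Let $v^*$ be the value of $v$ at time $t=k$. By tameness and (\ref{approx}), $\rho_k(v^*)$ is constant up to $O(k^{-m-1})$ in $C^\infty$. Its integral is $1$, so the constant may be taken to be $1$. Let $\beta=\FS(H_k^b)$, with $H^b_k$ balanced. Then $H_k^b=\Hilb_k(\beta)$ and $\rho_k(\beta)=1$. By Theorem \ref{old}(i) and (iii), $dd^c\beta$ and $dd^cv^*$ both converge smoothly to $dd^cu_\Omega$.

Suppose that $dd^c(v^*-\beta)=O(k^{-j})$ in $C^\infty$ for some $0\le j\le m$. Theorem \ref{tyz} gives $b_0(v^*)-b_0(\beta)=O(k^{-j-1})$. The left side is a linear elliptic operator applied to $v^*-\beta$. This operator has no term of order zero, and converges smoothly to the Laplacian of $\theta+dd^cu_\Omega$. So $v^*-\beta$ is constant up to $O(k^{-j-1})$ in $C^\infty$. By induction, and after scaling $H_k^b$, we have $v^*-\beta=O(k^{-m-1})$.

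For $t\ge k$, Lemma \ref{contract} now gives $d(H_k(t),H^b_k)\le d(H_k(k),H_k^b)=O(k^{-m})$. By tameness, the oscillation of $v(t)-v^*$ is exponentially small in $k$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}(b)]
Expanding $\FS(\Hilb_k(v))=v+k^{-1}\log\rho_k(v)$ gives functions $\zeta_j$, independent of $m\ge j$, whose derivatives of positive order are bounded. Let $R_m$ be $\phi_k-\phi-\sum_{j\le m}k^{-j}\zeta_j$ minus its mean on $M$. By Lemma \ref{osc}, $\|R_m\|_{C^0}=O(k^{-m})$ on $M\times[0,\infty)$.

We claim that each derivative of positive order of $\phi_k$ is bounded by a power of $k$, uniformly in $t$. Fix $t_0$, and write inner products as matrices in an $H_k(t_0)$-orthonormal basis $(s_i)$. Then
$$T(H)=N\int\frac{\Pi_x}{\tr(H^{-1}\Pi_x)}\,\Omega,$$
where the $\Pi_x$ are taken at time $t_0$. So the derivatives of $T$ at the identity are $O(N)$ in operator norm, and (\ref{bal}) gives $\partial_t^l(H_k^{-1})(t_0)=O((kN)^l)$. By Lemma \ref{osc}, $\phi_k(t_0)-\phi_{t_0}$ has oscillation $O(1/k)$. Hence, in a local trivialization, the norm of the holomorphic vector $\mathbf s=(s_1,\dots,s_N)$ varies by a bounded factor on balls of radius $1/k$. Cauchy's estimates give $|\partial^\alpha\mathbf s|\le C_\alpha k^{|\alpha|}|\mathbf s|$. Up to a constant and the local weight of the metric on $L$, we have $\phi_k=k^{-1}\log(\mathbf sH_k^{-1}\mathbf s^*)$. The claim follows.

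Thus $\|R_m\|_{C^{2r}}=O(k^{C_r})$, with an exponent $C_r$ independent of $m$. By interpolation on the sets $M\times[t,t+1]$, we get $\|R_m\|_{C^r}=O(k^{(C_r-m)/2})$. Given $m$ and $r$, apply this with $m'\ge C_r+2m+2$ in place of $m$. The terms $k^{-j}dd^c\zeta_j$ with $m<j\le m'$ are $O(k^{-m-1})$ in $C^r$, and the theorem follows.
\end{proof}

\end{document}
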